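# Quantum Corrections to the Transition Points of Bond-Alternating Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to compute the topological angle of an antiferromagnetic spin chain, order by order in $1/S$, from the spin polarization of a weakly pinned Néel state. For the bond-alternating Heisenberg chain we obtain the first two quantum corrections in closed form. The resulting equation locates the transition points with an error $O(S^{-3})$ at fixed dimerization. The three earlier analytic formulas all err at order $1/S$, which is the spacing between successive transitions.

---

Haldane's distinction between integer and half-integer spins [1] has guided work on antiferromagnetic chains for four decades, and the gap he predicted has recently been proved for $S=1$ [2]. Bond alternation allows both kinds of behavior to occur in a single chain. The hamiltonian is

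$$
H=\sum_{i=1}^{2L}[1-(-1)^i\alpha]\,\mathbf S_i\cdot\mathbf S_{i+1},\qquad |\alpha|<1 . \tag{1}
$$

Its phases are understood through two simple models. In the valence bond solid picture [3], each phase has $n_o$ singlets on every odd bond and $2S-n_o$ on every even bond. In the nonlinear sigma model (NLSM), a transition occurs whenever the topological angle $\theta$ crosses an odd multiple of $\pi$ [4]. The classical value $\theta=2\pi S(1-\alpha)$ puts the transitions at $\alpha=\nu/S$, where

$$
\nu=n_o+\tfrac12-S,\qquad n_o=0,\dots,2S-1 .
$$

Level spectroscopy [5] and quantum Monte Carlo [6] show that these values are poor for small $S$. Density matrix renormalization reaches $S=4$ and finds a slow approach to the classical limit [7]. Larger spins are difficult because the relevant length grows exponentially with $S$.

An accurate formula for general $S$ is therefore desirable. Dukelsky and Pittel [8] obtained $\alpha=\nu/(S+1)$ from a truncated boson mapping of valence bonds. Ravi Chandra, Sen and Surendran [9] obtained $\alpha=\nu/(S+\frac12)$ from the lowest-order matrix element between two Néel states, and asked how the semiclassical result should be corrected. Neither formula comes with an error estimate. Here we calculate the corrections to $\theta$ systematically. The result is Eq. (20).

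We take two things from the standard theory [1,4]. The long-distance physics of (1) is that of the NLSM with irrelevant corrections, and the NLSM is critical at $\theta=\pi \bmod 2\pi$. What follows is a controlled expansion within this framework, not a mathematical proof of criticality.

The difficulty is that $\theta$ does not affect the perturbative magnon spectrum. It does enter the Berry-phase polarization [10], in line with its known relation to edge spins. Edge magnetizations of Néel chains have also been studied before [11]. In addition, lattice field theorists have long known that a discretized topological density acquires a finite renormalization [12]. To use the polarization for our purpose, we must first separate its topological part from a nonuniversal one.

Add a staggered field $h\sum_i(-1)^iS_i^z$, with $h>0$, which makes spin-wave theory finite. We take $L\to\infty$, expand in $1/S$, and then let $h\to0$ in each coefficient. Assign the spins the positions

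$$
x_{2r-1}=r,\qquad x_{2r}=r+\ell ,
$$

and use these positions to couple them to a smooth external $SU(2)$ gauge field $\mathbf A_\mu$. The length $\ell$ is ours to choose.

Time reversal and reflection about a bond each reverse the Néel vector $\mathbf n$. Together with gauge invariance, they allow only the following terms with at most two derivatives:

$$
\mathcal L=\frac\chi2(D_0\mathbf n)^2-\frac\rho2(D_1\mathbf n)^2+h'n^z
+\frac{\theta}{4\pi}\big[\mathbf n\cdot\mathbf E-\mathbf n\cdot(D_0\mathbf n\times D_1\mathbf n)\big]
+\lambda\,\mathbf n\cdot\mathbf E . \tag{2}
$$

Here $D_\mu=\partial_\mu+\mathbf A_\mu\times$, $\mathbf E$ is the field strength, and $h'\propto h$. The bracket is 't Hooft's tensor [13], which is locally a total derivative. The sign of $\theta$ is a matter of orientation.

The angle $\theta$ is defined at $\mathbf A_\mu=0$, so it is independent of $\ell$. Moving the even spins, however, adds a dipole coupling $\mathbf E\cdot\mathbf S_{2r}$ and so shifts $\lambda$. This gives a two-step rule.

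- **Choose $\ell$ so that $\lambda=0$.** The current conjugate to $\mathbf A_1$ is $-\rho\,\mathbf n\times\partial_1\mathbf n-\lambda\,\partial_0\mathbf n$. At $\mathbf A_\mu=0$, perturbation theory for (2) is invariant under $x\to-x$ at fixed $\mathbf n$. The first term therefore cannot annihilate a magnon at rest, whereas the second can. The required length $\ell_*$ is the one for which the total current has no matrix element between that magnon and the vacuum.

- **Compute the polarization at $\ell_*$.** Thread a flux $2\pi$ about the $z$ axis through the ring, and call the Berry phase $2\pi P$. For $\mathbf n$ near $\hat z$, the bracket in (2) is $E^z$ plus the curl of a single-valued, gauge-invariant field. Hence $P=\theta/4\pi+\lambda\langle n^z\rangle$.

At every order in $1/S$, the terms omitted from (2) contribute positive powers of $h$ times logarithms. Thus

$$
\theta=4\pi\lim_{h\to0}P(\ell_*) . \tag{3}
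$$

At $h=0$ these irrelevant terms move a critical point only by powers of the dynamical scale, roughly $\exp(-\pi S\sqrt{1-\alpha^2})$, which is beyond all orders. The rule also has a built-in test: $\langle n^z\rangle$ contains $\ln h$, but all such logarithms must cancel in (3).

We now apply it to (1). Write

$$
J_o=2p=1+\alpha,\qquad J_e=2q=1-\alpha,\qquad c=2\sqrt{pq},\qquad \sigma=S+\tfrac12 .
$$

We use Dyson–Maleev bosons [14], with left and right eigenvectors understood:

$$
\begin{aligned}
\text{odd sites:}&\quad S^z=S-a^\dagger a,& S^+&=\sqrt{2S}\,a,& S^-&=\sqrt{2S}\,a^\dagger(1-a^\dagger a/2S),\\
\text{even sites:}&\quad S^z=b^\dagger b-S,& S^+&=\sqrt{2S}\,b^\dagger,& S^-&=\sqrt{2S}\,(1-b^\dagger b/2S)\,b .
\end{aligned}
$$

On each bond put $u=a^\dagger+b$ and $z=a+b^\dagger$. Then, exactly,

$$
\mathbf S_i\cdot\mathbf S_{i+1}=-S^2+S:\!uz\!:-\tfrac12:\!u^2ab^\dagger\!: . \tag{4}
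$$

Let braces denote normal ordering in the self-consistent Gaussian vacuum. The only nonzero contractions in (4) are $\langle:\!ua\!:\rangle=\langle:\!ub^\dagger\!:\rangle\equiv-\delta_j$, with $j=o,e$. Up to a constant, the hamiltonian is $H_0+V$, where

$$
H_0=\sum_{\rm bonds}K_j\{uz\}+h\sum_r\{a^\dagger a+b^\dagger b\},\qquad
V=-\tfrac12\sum_{\rm bonds}J_j\{u^2ab^\dagger\}, \tag{5}
$$

and $K_j=J_j(S+\delta_j)$. Set $K=K_o+K_e$, $\tilde p=K_o/K$ and $\tilde q=K_e/K$, with $\tilde\alpha=\tilde p-\tilde q$ and $\tilde c=2\sqrt{\tilde p\tilde q}$.

Define $\gamma_k=\tilde p+\tilde qe^{ik}=|\gamma_k|e^{i\psi_k}$. As $h\to0$, a Bogoliubov transformation gives energies $K\epsilon_k$ and occupations $N_k$, with

$$
\epsilon_k=\sqrt{1-|\gamma_k|^2}=\tilde c\,|\sin(k/2)|,\qquad N_k=\frac{1-\epsilon_k}{2\epsilon_k}.
$$

It also gives $\delta_o=\frac12-\int\frac{dk}{2\pi}\frac{1-\mathrm{Re}\,\gamma_k}{2\epsilon_k}$, and $\delta_e$ by exchanging $\tilde p$ and $\tilde q$. Hence

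$$
S+\delta_{o,e}=\sigma-\frac{1\mp\tilde\alpha}{\pi\tilde c}. \tag{6}
$$

The self-consistency condition $\tilde\alpha=(K_o-K_e)/K$ becomes

$$
\tilde\alpha=\alpha\Big[1+\frac{\tilde c^{\,2}}{\pi\sigma\tilde c-2}\Big]
=\alpha\Big[1+\frac{c}{\pi\sigma}+\frac{2-\alpha^2}{\pi^2\sigma^2}\Big]+O(\sigma^{-3}). \tag{7}
$$

The current of $S^+$ from the odd end of a bond to its even end is proportional to

$$
J_j\,(S_a^zS_b^+-S_a^+S_b^z)/\sqrt{2S}=K_jz-J_j\{uab^\dagger\}.
$$

The total current weights odd bonds by $\ell$ and even bonds by $-(1-\ell)$. For $\ell=\tilde q+\Delta\ell$ it is

$$
\mathcal J=K\Delta\ell\sum_r(a_r+b_r^\dagger)-2pq\,C,\qquad
C=\Big(\sum_{\rm odd}-\sum_{\rm even}\Big)\{uab^\dagger\}, \tag{8}
$$

where the coefficients of the cubic terms have been kept to leading order. The operator $C$ needs one action of $V$ to connect a magnon to the vacuum. The shift $\Delta\ell$ required by the first step is therefore $O(S^{-2})$. We calculate it after evaluating $P$.

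The Néel state has polarization $S\ell$. A pair $a_r^\dagger b_{r'}^\dagger$ adds a moment $r-r'-\ell$. In the Gaussian vacuum the pair amplitude has phase $\psi_k$, and a uniform vector potential $A$ changes this to $\psi_{k+A}-\ell A$. The Berry connection then gives

$$
P(\ell)=S\ell+\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,N_k\,(\psi_k'-\ell)+O(S^{-2}). \tag{9}
$$

There is no term of first order in $V$, because $V$ creates four magnons while the $A$-derivative of the Gaussian vacuum contains at most two.

Direct differentiation gives $\psi_k'-\tilde q=-\frac{\tilde\alpha}{2}\epsilon_k^2/(1-\epsilon_k^2)$. At $\ell=\tilde q$ the logarithm in (9) therefore cancels, as required, and the integral is

$$
-\frac{\tilde\alpha}{4}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\epsilon_k}{1+\epsilon_k}
=-\frac{\tilde\alpha}{4}+\frac{\arcsin\tilde\alpha}{2\pi}.
$$

Consequently

$$
\frac{\theta}{2\pi}=S-\sigma\tilde\alpha+\frac{\arcsin\tilde\alpha}{\pi}+2S\,\Delta\ell+O(S^{-2}). \tag{10}
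$$

Only the leading term of $\Delta\ell$ is needed, so in finding it we may put $K_j=SJ_j$ and $K=2S$. A magnon at rest has energy $\omega=\sqrt{h(2K+h)}$. Up to normalization it is created by

$$
\eta^\dagger=\sum_r\Big[a_r^\dagger+b_r+\frac{\omega}{2K+h}(a_r^\dagger-b_r)\Big].
$$

With $X=[V,\eta^\dagger]$, first-order perturbation theory turns the condition $\langle0|\mathcal J|1\rangle=0$, for small $h$, into

$$
L\omega\,\Delta\ell=-2pq\,\Big[\big\langle C(H_0-\omega)^{-1}X\big\rangle+\big\langle X(H_0+\omega)^{-1}C\big\rangle\Big]. \tag{11}
$$

Introduce

$$
T_\pm=\sum_r\{a^\dagger a^\dagger a\pm b^\dagger bb\},\qquad W=\tfrac14\sum_{\rm bonds}J_j\{u^2z\}.
$$

Commuting with (5) gives $[H_0,T_+]=S\sum J_j\{u^2(a-b^\dagger)\}+hT_-$. Up to terms of order $h\omega$, it follows that

$$
KX=[H_0,T_+]-hT_--\omega W . \tag{12}
$$

Reflection about a bond, combined with transposition, exchanges $a\leftrightarrow b^\dagger$ and reverses the order of products. It preserves $H_0$, $C$, $T_+$ and $W$. Hence $\langle[C,T_+]\rangle=0$, which removes the term of order $\omega^0$ from (11). The same symmetry makes the two terms of order $\omega$ equal. We obtain

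$$
\Delta\ell=\frac{c^2}{KL}\big\langle C\,H_0^{-1}\,Y\big\rangle,\qquad Y=W-T_+ . \tag{13}
$$

We have set $h=0$ inside the expectation value, a step justified below.

To evaluate (13), label the modes by half their momentum, $t\in(-\pi,\pi)$:

$$
\begin{pmatrix}a_r\\ b_r^\dagger\end{pmatrix}
=\sum_t\frac{e^{2itr}\,\xi_t}{\sqrt{2Lc\,|\sin t|}}
\begin{pmatrix}f(t)\\ -e^{it}f(-t)\end{pmatrix},\qquad
f(t)=\sqrt p\,e^{it/2}+i\sqrt q\,e^{-it/2}. \tag{14}
$$

The mode $\xi_t$ has frequency $Kc\sin t$. It is an annihilation operator for $t>0$ and a creation operator for $t<0$. The corresponding amplitudes of $z$, on the odd and even bonds that meet at $a_0$, are $2\sqrt q\,e^{it/2}\sin t$ and $2i\sqrt p\,e^{-it/2}\sin t$.

Three magnons are annihilated by $\xi_{t_1}\xi_{t_2}\xi^\dagger_{-t_3}$, with $0<t_i<\pi$. Momentum conservation requires $t_1+t_2+t_3=\pi$ or $2\pi$. The two cases give complex conjugate contributions, so we take the first. Put

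$$
s_i=\sin t_i,\qquad d=\cos(t_1-t_2),\qquad m=1+\cos t_1+\cos t_2 .
$$

Substitute (14) into $C$ and $Y^\dagger$ and symmetrize in $t_1,t_2$. Without the normalization factors, the vertices are

$$
\begin{aligned}
\mathcal C&=2s_3\big[\sqrt p\,(pd-qm)+i\sqrt q\,(pm-qd)\big],\\
\mathcal Y&=-c^2(\sqrt p+i\sqrt q)\,s_1s_2s_3-c\,(\sqrt q+i\sqrt p)(s_1+s_2-s_3).
\end{aligned} \tag{15}
$$

The two terms of $\mathcal Y$ come from $W$ and $T_+$, respectively. In the product the dependence on $\alpha$ factors out:

$$
\mathrm{Re}\,\mathcal C\mathcal Y^*=-\alpha c^2s_3\big[2d\,s_1s_2s_3+(m+d)(s_1+s_2-s_3)\big].
$$

Including the two Wick pairings and the conjugate region, we have

$$
\Delta\ell=\frac{1}{2\pi^2K^2c^2}\iint_{t_1+t_2<\pi}\frac{\mathrm{Re}\,\mathcal C\mathcal Y^*\;dt_1\,dt_2}{s_1s_2s_3\,(s_1+s_2+s_3)} . \tag{16}
$$

The $t_i$ are the angles of a triangle. With $w_i=\tan(t_i/2)$, they satisfy

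$$
\frac{s_1+s_2-s_3}{s_1+s_2+s_3}=w_1w_2,\qquad m+d=s_1s_2\Big(1+\frac1{w_1w_2}\Big).
$$

The integrand of (16) is thus $-\alpha c^2$ times

$$
d(1-w_1w_2)+1+w_1w_2=\cos t_1+\cos t_2+s_1w_2+s_2w_1 . \tag{17}
$$

This is bounded on the integration region, so the logarithms have again cancelled. Each of the four terms on the right integrates to 2, and

$$
\Delta\ell=-\frac{\alpha}{\pi^2S^2}+O(S^{-3}). \tag{18}
$$

We must still check that momenta of order $\sqrt h$ leave no finite remainder in (11). Where only one momentum is small, the coefficient of $1/\epsilon_k$ vanishes at $h=0$ by (17), and the remainder is $O(\sqrt h\ln h)$.

Where all three momenta are of size $k\sim\sqrt h$, the amplitudes of $a,b$ scale as $k^{-1/2}$ and those of $u,z$ as $k^{1/2}$. Eliminate $b=u-a^\dagger$ and put $\bar z=pz_o+qz_e$ at each odd site. The leading terms are

$$
C\simeq-\sum\{a^2(u_o-u_e)\},\quad
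T_+\simeq\sum\{\bar z\,a^{\dagger2}+2\bar z^\dagger a^\dagger a\},\quad
T_-\simeq2\sum\{a^{\dagger2}a\}.
$$

By power counting, only these could contribute as $h\to0$. But $u_o-u_e$ is a gradient, so the first is odd under reversal of all momenta. The other two are even, because the equation of motion is $K\bar z=(i\partial_0-h)a$. Their products integrate to zero, which justifies (13).

Inserting (7) and (18) in (10), and using $\arcsin\tilde\alpha=\arcsin\alpha+\alpha/\pi\sigma+O(\sigma^{-2})$, we find

$$
\frac{\theta}{2\pi}=S-\sigma\alpha+\frac{F(\alpha)}{\pi}-\frac{\alpha(3-\alpha^2)}{\pi^2\sigma}+O(\sigma^{-2}),
\qquad F(\alpha)=\arcsin\alpha-\alpha\sqrt{1-\alpha^2}. \tag{19}
$$

The transition from $n_o$ to $n_o+1$ occurs at $\theta/2\pi=S-\nu$. The critical values of $\alpha$ therefore satisfy

$$
\boxed{\ \Big(S+\frac12\Big)\alpha-\frac{\arcsin\alpha-\alpha\sqrt{1-\alpha^2}}{\pi}
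+\frac{\alpha(3-\alpha^2)}{\pi^2(S+\frac12)}=n_o+\frac12-S+O(S^{-2}).\ } \tag{20}
$$

At fixed $y=\nu/\sigma$ in $(-1,1)$, the solution is

$$
\alpha=y+\frac{F(y)}{\pi\sigma}+\frac{1}{\pi^2\sigma^2}\Big[\frac{2y^2F(y)}{\sqrt{1-y^2}}-y(3-y^2)\Big]+O(\sigma^{-3}). \tag{21}
$$

Equation (21) determines the accuracy of the earlier formulas. In units of the spacing $1/\sigma$, the errors of $\nu/S$, $\nu/(S+\frac12)$ and $\nu/(S+1)$ tend respectively to

$$
\frac y2-\frac{F(y)}\pi,\qquad -\frac{F(y)}\pi,\qquad -\frac y2-\frac{F(y)}\pi .
$$

None vanishes for $0<y<1$, since $F$ is positive and strictly convex there, with $F(0)=0$ and $F(1)=\pi/2$. Each earlier formula thus assigns the wrong phase to a finite fraction of the $\alpha$ axis, however large $S$ is. For (20) that fraction tends to zero.

The result can be checked by a calculation that uses neither the bosons nor the rule (3). Let $q\to0$ with $g=1/(S\sqrt q)$ fixed, and write $\zeta=g/\pi$. Equation (19) predicts

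$$
\theta=4\pi Sq\,[1-2\zeta-\zeta^2+O(\zeta^3)]. \tag{22}
$$

In this limit each strong bond becomes a unit rotor $\mathbf n_r$. Put $\mathbf v=\mathbf n_{r+1}-\mathbf n_r$, $\bar{\mathbf n}=(\mathbf n_r+\mathbf n_{r+1})/2$ and $\hat{\mathbf n}=\bar{\mathbf n}/|\bar{\mathbf n}|$. The Euclidean action of Ref. [9] can be written

$$
\int d\tau\sum_r\Big[\frac{\dot{\mathbf n}^2+\mathbf v^2}{2g}+iSq\Big(1-\frac{\mathbf v^2}4\Big)\Omega\Big],
\qquad \Omega=\hat{\mathbf n}\cdot(\partial_\tau\hat{\mathbf n}\times\mathbf v).
$$

The quantity $\Omega$ is the rate at which the arc joining two rotors sweeps out area. Its integral is exactly $4\pi$ times an integer, as for the geometric charge of Ref. [15]. Since $Sq\to0$, first order in the imaginary term suffices. The bracket in (22) must then equal $1-\langle\mathbf v^2\Omega\rangle/4\langle\Omega\rangle$, averaged over fluctuations about a smooth texture.

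Rotate the texture to the third axis and write $\mathbf n=(\phi,\sqrt{1-\phi^2})$. Let $v$ and $\bar\phi$ be the transverse parts of $\mathbf v$ and $\bar{\mathbf n}$. The rotation adds $A\,\mathbf e_2\times\mathbf n$ to $\dot{\mathbf n}$, adds $-B\,\mathbf e_1\times\bar{\mathbf n}$ to $\mathbf v$, and generates a connection about $\mathbf e_3$. Topology fixes $\langle\Omega\rangle=AB$.

Let $G(\tau,r)$ be the free propagator of one component of $\phi$. Its equal-time values obey $G_0-G_1=\zeta$. Define

$$
\Gamma=G(\tau,r-1)-G(\tau,r),\qquad \bar G=\tfrac12[G(\tau,r-1)+G(\tau,r)],\qquad I=\int d\tau\sum_r\Gamma^2\Delta\Gamma ,
$$

where $\Delta\Gamma(r)=[\Gamma(r+1)-\Gamma(r-1)]/2$. Through order $\zeta^2$, there are four contributions to $-\langle\mathbf v^2\Omega\rangle/4AB$.

1. Taking both $A$ and $B$ from the operator gives $-\frac12\langle\mathbf v^2\bar n_3\rangle$. At one loop the coefficients of $\dot\phi^2$ and $v^2$ are multiplied by $1+G_0$ and $1+G_1$. This lowers $\langle v^2\rangle=4\zeta$ by $2\zeta(G_0+G_1)$, and the third component of $\mathbf v$ restores the same amount. Using $\bar n_3\simeq1-\bar\phi^2/2-v^2/8$, we get $-2\zeta(1-G_0)+\zeta^2$.

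2. The connection produces $\langle D_\tau\bar\phi_a\,v_b\rangle=AB\,\epsilon_{ab}G_0/2$. This value follows from $\langle\Omega\rangle=AB$, since the explicit term in $\Omega$ supplies $AB(1-G_0)$. The contribution is $-2\zeta G_0$.

3. Taking $A$ from the operator gives $-v^2v_2/4$. Contracting it with the term $-\phi^2\Delta\phi_2/g$ that multiplies $B$ in the action gives $-2I/g$.

4. Taking $B$ from the operator gives $-[2v_2(\partial_\tau\bar\phi\times v)+v^2\partial_\tau\bar\phi_1]/4$. Contracting it with the term $-\phi^2\dot\phi_1/g$ that multiplies $A$ gives $(2/g)\int d\tau\sum_r\Gamma^2\partial_\tau^2\bar G$. The propagator equation is $\partial_\tau^2\bar G=\Delta\Gamma-\frac g2\delta(\tau)(\delta_{r0}+\delta_{r1})$, so this equals $2I/g-2\zeta^2$.

Both $G_0$ and $I$ cancel. The sum is $-2\zeta-\zeta^2$, in agreement with (22).

This limit also shows that the expansion parameter near $|\alpha|=1$ is $\zeta$. At the outermost transitions $\zeta=O(S^{-1/2})$, so the expansion still applies. Setting $\theta=(2j+1)\pi$ in (19), with $j=0,1,\dots$ fixed, gives

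$$
1-\alpha=\frac{2j+1}{2\sigma}+\frac{2\sqrt{2j+1}}{\pi\sigma^{3/2}}+\frac{6}{\pi^2\sigma^2}+O(\sigma^{-5/2}). \tag{23}
$$

The fully dimerized phase therefore has asymptotic width $1/(2S)$. The formulas of Refs. [9] and [8] give twice and three times this value. The first relative correction, $4/(\pi\sqrt\sigma)$, is still 46% at $S=7$. This is consistent with the observation in Ref. [9] that short rings remain far from the classical prediction at that spin.

Table I compares the formulas at small $S$. Equation (20), which has no adjustable parameter, is closer to the Monte Carlo values than either $\nu/S$ or $\nu/(S+\frac12)$ at all four points. It is closer than $\nu/(S+1)$ at both points for $S=2$, but not for $S=1$ or $3/2$.

The series should not be regarded as converged at such small spins. At the outer $S=2$ transition, the last term on the left of (20) is $0.06$, while the remainder implied by the Monte Carlo value is $0.10$. We have not determined how much of this comes from higher orders and how much from terms exponentially small in $S$. The advantage of (20) is that its error is controlled at large $S$, where numerical methods are least effective.

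The rule (3) uses only collinear Néel order at short distances and the symmetries of (2). It should therefore also give the quantum corrections to $\theta$ for dimerized ladders and weakly frustrated chains.

**Table I.** Positive transition points of the hamiltonian (1). The Monte Carlo values are from Ref. [6]. For $S=2$, level spectroscopy [5] gives 0.1830 and 0.5505. The last two rows have not been compared with numerical data. The last column is computed from the formula of Ref. [8].

| $S$ | Monte Carlo | Eq. (20) | $\nu/S$ [4] | $\nu/(S+\frac12)$ [9] | $\nu/(S+1)$ [8] |
|---|---|---|---|---|---|
| 1 | 0.25997(3) | 0.298 | 1/2 | 1/3 | 1/4 |
| 3/2 | 0.43131(7) | 0.479 | 2/3 | 1/2 | 2/5 |
| 2 | 0.1866(7), 0.5500(1) | 0.191, 0.595 | 1/4, 3/4 | 1/5, 3/5 | 1/6, 1/2 |
| 5/2 | | 0.325, 0.673 | 2/5, 4/5 | 1/3, 2/3 | 2/7, 4/7 |
| 3 | | 0.140, 0.424, 0.728 | 1/6, 1/2, 5/6 | 1/7, 3/7, 5/7 | 1/8, 3/8, 5/8 |

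---

[1] F. D. M. Haldane, Phys. Lett. A **93**, 464 (1983); Phys. Rev. Lett. **50**, 1153 (1983).

[2] OpenAI, *The periodic spin-one Haldane gap*, preprint (September 2026).

[3] I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987); D. Guo, T. Kennedy and S. Mazumdar, Phys. Rev. B **41**, 9592 (1990).

[4] I. Affleck, Nucl. Phys. B **257**, 397 (1985); I. Affleck and F. D. M. Haldane, Phys. Rev. B **36**, 5291 (1987); R. Shankar and N. Read, Nucl. Phys. B **336**, 457 (1990).

[5] A. Kitazawa and K. Nomura, J. Phys. Soc. Jpn. **66**, 3379 (1997).

[6] M. Nakamura and S. Todo, Phys. Rev. Lett. **89**, 077204 (2002).

[7] S. Miyakoshi, S. Nishimoto and Y. Ohta, arXiv:1612.04686.

[8] J. Dukelsky and S. Pittel, *Valence Bond Mapping of Antiferromagnetic Spin Chains*, arXiv preprint (March 1997).

[9] V. Ravi Chandra, D. Sen and N. Surendran, arXiv:cond-mat/0608475, Eqs. (13) and (29).

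[10] R. D. King-Smith and D. Vanderbilt, Phys. Rev. B **47**, 1651 (1993); G. Ortiz and R. M. Martin, Phys. Rev. B **49**, 14202 (1994).

[11] T.-K. Ng, Phys. Rev. B **50**, 555 (1994); H. Watanabe, Y. Kato, H. C. Po and Y. Motome, arXiv:2101.05058; S. C. Furuya and M. Sato, arXiv:2108.08458.

[12] M. Campostrini, A. Di Giacomo and H. Panagopoulos, Phys. Lett. B **212**, 206 (1988); A. Di Giacomo, F. Farchioni, A. Papa and E. Vicari, Phys. Rev. D **46**, 4630 (1992).

[13] G. 't Hooft, Nucl. Phys. B **79**, 276 (1974).

[14] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958); T. Oguchi, Phys. Rev. **117**, 117 (1960).

[15] B. Berg and M. Lüscher, Nucl. Phys. B **190**, 412 (1981).
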